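\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf The critical curve of continuum AB percolation, uniformly in the intensity and the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take independent Poisson processes of intensities $\la$ and $\mu$ in $d$-space, and join points of different processes that are within distance $r$. Let $\mu_c$ be the critical value of $\mu$, and $\la_c$ the critical intensity of the one-type graph of range $2r$. We give a formula, explicit in terms of $\la_c$, which equals $\mu_c$ up to an absolute constant factor for all $d\ge2$ and all $\la>\la_c$. Its relative error is exponentially small in $d$, uniformly in $\la$, and is $O(\delta/(d\la_c))$ when $\la=\la_c+\delta$. We deduce the whole phase diagram in high dimensions, which has three regimes. In fixed dimension we obtain the leading term of $\mu_c$ as $\delta\downarrow0$, of order $\delta^{-(d+1)/2}$, and the next term up to a relative error $O(d^{-2})$.
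\end{abstract}

\section{Introduction and statement of results}

In continuum AB percolation, particles of types A and B form independent Poisson processes, and a particle communicates only with nearby particles of the other type. Iyer and Yogeshwaran \cite{IY} introduced it as a model of wireless networks. It is also a geometric random intersection graph \cite{DM}, and its threshold at equal intensities governs the two-colourability of random Borsuk graphs \cite{AIMS}. Since there are two intensities, the phase transition takes place along a curve. Our aim is to locate this curve along its whole length.

We use the notation of Penrose \cite{Pen}. Let $d\ge2$ and $r>0$, and let $\Po_\la,\Q_\mu$ be independent homogeneous Poisson processes in $\R^d$ with intensities $\la,\mu$. In the bipartite graph $G(\Po_\la,\Q_\mu,r)$, points $x\in\Po_\la$ and $y\in\Q_\mu$ are adjacent when $\|x-y\|\le r$. The probability that it has an infinite component is zero or one, and in the latter case we say that it {\em percolates}. Put
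$$
\mu_c(r,\la):=\inf\{\mu: G(\Po_\la,\Q_\mu,r)\mbox{ percolates}\}.
$$
Let $\la_c=\la_c(2r)\in(0,\infty)$ be the critical intensity of the one-type graph, in which points of $\Po_\la$ within distance $2r$ are adjacent; see \cite{MR}.

Clearly $\mu_c=\infty$ for $\la<\la_c$. Finiteness of $\mu_c$ for all $\la>\la_c$ was proved in \cite{IY} for $d=2$, and in \cite[Theorem 1]{Pen} for all $d\ge2$. The latter theorem and a result of Dereudre and Penrose \cite{DP} give, respectively, the upper and lower bounds in
\begin{equation}\label{old}
c_{d,r}|\log\delta|\le\mu_c(r,\la_c+\delta)\le C_{d,r}\,\delta^{-2d}|\log\delta|\qquad(\delta\mbox{ small}).
\end{equation}

We shall show that the critical curve is close to a level curve of a mean degree. Let $\pi_d$ be the volume of the unit ball, and let $\pi_dv(s)$ be the volume of the intersection of two unit balls whose centres are at distance $s$. Set
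$$
a:=\la\pi_dr^d,\qquad b:=\mu\pi_dr^d,\qquad
F(b):=d\int_0^2\bigl(1-e^{-bv(s)}\bigr)s^{d-1}\dd s .
$$
By scaling, percolation depends only on $d$ and $(a,b)$. The function $F$ is concave and increases strictly from $0$ to $2^d$. The mean number of A-particles sharing a neighbour with a typical A-particle is $aF(b)$. Define
$$
D(a,b):=\min\{aF(b),\,bF(a)\},\qquad D_c:=\la_c\pi_d(2r)^d .
$$
By concavity, $D(a,b)=aF(b)$ when $a\le b$. The number $D_c$ is the critical mean degree of the one-type graph. It depends only on $d$, and counting paths shows that $D_c\ge1$. For $\la>\la_c$, the value of $\mu$ that solves $D(a,b)=D_c$ is
\begin{equation}\label{mustar}
\mu_*(r,\la):=\frac1{\pi_dr^d}\max\left\{F^{-1}\Bigl(\frac{D_c}a\Bigr),\ \frac{D_c}{F(a)}\right\}.
\end{equation}
Our main result, proved in Section \ref{seccurve}, is the following.

\begin{theo}\label{main}
There are absolute constants $c,C\in(0,\infty)$ such that for all $d\ge2$, $r>0$ and $\la>\la_c$,
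$$
\left|\log\frac{\mu_c(r,\la)}{\mu_*(r,\la)}\right|\le
C\min\left\{\frac{\la-\la_c}{d\,\la_c},\ e^{-cd},\ \Bigl(\frac{\la_c}{\la}\Bigr)^{4/(d+1)}\right\}.
$$
\end{theo}

Thus $\mu_c/\mu_*$ always lies between two positive absolute constants. It tends to $1$ as $\la/\la_c\downarrow1$, as $\la/\la_c\to\infty$, and as $d\to\infty$, each time uniformly in the other parameters. The first of these limits closes the gap in (\ref{old}). Put $p:=(d+1)/2$ and
$$
K_d:=\frac p{\pi_{d-1}}\Bigl(\frac d2\,\Gamma(1+1/p)\Bigr)^p,\qquad
\kappa_d:=p\left(1-\frac{(d-1)(d+2)\,\Gamma(1+2/p)}{2d(d+3)\,\Gamma(1+1/p)^2}\right).
$$

\begin{coro}\label{cornear}
For each $d\ge2$ and $r>0$,
$$
\mu_c(r,\la_c+\delta)=\frac{K_d}{r^d}\Bigl(\frac{\la_c}\delta\Bigr)^{(d+1)/2}
\left(1+\bigl(\kappa_d+\omega(\delta)\bigr)\frac\delta{\la_c}\right),
$$
where $\limsup_{\delta\downarrow0}|\omega(\delta)|\le C/d$ for an absolute constant $C$.
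\end{coro}

Since $\kappa_d\sim d/4$, the relative correction to the leading term is positive and of exact order $\delta$ in all sufficiently large dimensions. The limit $d\to\infty$ gives the following phase diagram.

\begin{coro}\label{corhigh}
Let $d\to\infty$, with $(\la\pi_dr^d)^{1/d}\to\alpha\in(1/2,\infty)$. Then
$$
\bigl(\mu_c(r,\la)\pi_dr^d\bigr)^{1/d}\to
\begin{cases}
2\alpha/\sqrt{4\alpha^2-1}&\mbox{if }\alpha\le1/\sqrt2,\\
1/\alpha&\mbox{if }1/\sqrt2\le\alpha\le\sqrt2,\\
\alpha/(2\sqrt{\alpha^2-1})&\mbox{if }\alpha\ge\sqrt2.
\end{cases}
$$
If $1/\sqrt2<\alpha<\sqrt2$, then moreover $\la\,\mu_c(r,\la)(\pi_dr^d)^2\to1$.
\end{coro}

The usual two-type branching process predicts the critical curve $ab=1$. That prediction is therefore asymptotically exact inside the middle regime, and wrong by an exponential factor outside it. In particular, the threshold with $\la=\mu$ is asymptotic to $1/(\pi_dr^d)$.

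Theorem \ref{main} rests on two estimates with overlapping ranges of validity, proved in Sections \ref{sechigh} and \ref{secdense}.

\begin{theo}\label{high}
If $D(a,b)<1$, then $(a,b)$ does not percolate. There are absolute constants $c_0>0$ and $d_0$ such that $(a,b)$ percolates whenever $d\ge d_0$ and $D(a,b)\ge1+e^{-c_0d}$.
\end{theo}

For the second estimate, put $h(b):=b^{-2/(d+1)}$.

\begin{theo}\label{dense}
There are absolute constants $h_0,C_0\in(0,\infty)$ with the following property. Let $d\ge2$ and $h=h(b)\le h_0/d$. Then $(a,b)$ percolates if $aF(b)>D_ce^{C_0h^2}$, and does not percolate if $aF(b)<D_ce^{-C_0h^2}$.
\end{theo}

\paragraph{Remarks.}
\begin{enumerate}
\item The proof of Theorem \ref{high} follows the strategy by which Penrose \cite{Pen96} showed that $D_c\to1$: a branching random walk is projected onto a plane and used in a block construction. Much finer expansions of $D_c$ are known \cite{DH}. Gou\'er\'e and Marchand \cite{GoM} found, for the Boolean model with two radii, a failure of the branching prediction similar to that in Corollary \ref{corhigh}.
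\item The proof of Theorem \ref{dense} compares partial derivatives of a connection probability. This method goes back to Aizenman and Grimmett \cite{AG}, and was used in the continuum in \cite{FPR,DP}. Here we interpolate between models of essentially equal mean degree, so that the leading terms cancel. The remainder is bounded uniformly in $d$ by a two-set variant of Kneser's inequality for parallel sets \cite{Kn}.
\item We do not prove that $\omega(\delta)$ converges as $\delta\downarrow0$, and we have not evaluated the absolute constants.
\end{enumerate}

{\em Notation.} From now on $r=1$. The closed ball of centre $x$ and radius $s$ is $B(x,s)$. We write $m$ for Lebesgue measure divided by $\pi_d$, and all integrals over subsets of $\R^d$ are with respect to $m$. The processes $\Po$ of A-points and $\Q$ of B-points then have intensity measures $am$ and $bm$, and $\Q(U)$ is the number of B-points in $U$. For a function $g$ on $[0,\infty)$ and $x\in\R^d$, $g(x)$ means $g(\|x\|)$. The letters $c,C$ denote positive finite absolute constants that may change from line to line. In particular they never depend on $d$. We use the Mecke formula and the Margulis--Russo formula for Poisson processes; see \cite[Chapters 4 and 19]{LP}.

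\section{Preliminaries: volumes of lenses}

The {\em lens} of $x$ and $y$ is $L(x,y):=B(x,1)\cap B(y,1)$, so that $m(L(x,y))=v(x-y)$. The {\em A-graph} has vertex set $\Po$, and joins two points when their lens contains a B-point. It has an infinite component exactly when the bipartite graph has one.

Put $\phi_b:=1-e^{-bv}$, so that $F(b)=\int\phi_b(x)\dd x$. The function $v\le1$ is the density of the difference of two independent uniform points of $B(0,1)$. Since $\phi_b\ge(1-e^{-b})v$,
\begin{equation}\label{Flow}
F(b)\ge1-e^{-b}.
\end{equation}
Slicing the lens gives, for $0\le\tau\le2$,
\begin{equation}\label{slice}
v(2-\tau)=p\gamma\int_0^\tau\bigl(u(1-u/4)\bigr)^{p-1}\dd u,\qquad\gamma:=\frac{\pi_{d-1}}{p\,\pi_d}.
\end{equation}
Comparing the ball with a cylinder and with a double cone gives $1/2\le\pi_{d-1}/\pi_d\le d/2$. Hence $1/(2p)\le\gamma\le1$, and
\begin{equation}\label{vbd}
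(\tau/4)^p\le v(2-\tau)\le\gamma\tau^p\le\tau^p .
\end{equation}

\begin{lemm}\label{lemint}
For $\beta>0$ and $x\in B(z,1)$,
$$
\int v(y)e^{-\beta v(y)}\dd y\le C^d\beta^{-1-1/p},\qquad
\int_{B(z,1)}e^{-\beta v(x-y)}\dd y\le C^d\beta^{-1}.
$$
\end{lemm}
\begin{proof}
We have $ve^{-\beta v}\le(2/\beta)e^{-\beta v/2}$. By (\ref{vbd}), the first integral is at most $d2^d\beta^{-1}\int_0^\infty\exp(-\beta(\tau/4)^p/2)\dd\tau$, which gives the first bound.

For the second, take $z=0$. If $y\in B(0,1)$ and $\|x-y\|\ge2-\tau$, with $\tau\le1/2$, then $-x\cdot y\ge1-2\tau$. So $y$ lies in a fixed cap of height $2\tau$, of measure $v(2-4\tau)/2\le(4\tau)^p$. The bound $(4\tau)^p$ on the measure of such $y$ is trivial for $\tau>1/2$. By (\ref{vbd}), the set $\{y\in B(0,1):v(x-y)\le u\}$ thus has measure at most $16^pu$ for every $u>0$. The second bound follows.
\end{proof}

\begin{lemm}\label{lemel}
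For all $b>0$, the function $\phi_b$ is log-concave on $[0,2)$, and
$$
c\min\{h(b),1/d\}\le bF'(b)/F(b)\le1.
$$
\end{lemm}
\begin{proof}
By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. Hence $v$ is log-concave on $\R^d$. The function $u\mapsto\log(1-\exp(-e^u))$ is increasing and concave, so $(x,u)\mapsto\phi_{e^u}(x)$ is log-concave. By the same theorem, so is $u\mapsto F(e^u)$. Thus $bF'(b)/F(b)$ is nonincreasing. It is at most $1$ because $F$ is concave and $F(0)=0$.

It remains to prove the lower bound when $h=h(b)\le1/(20d)$. Define $\tau_j$ by $bv(2-\tau_j)=j$ for $j=1,2$. By (\ref{vbd}), $\tau_1\ge h$ and $\tau_2\le8h$. By (\ref{slice}), $v(2-\tau)/\tau^p$ is nonincreasing, so $\tau_2\ge2^{1/p}\tau_1$. Therefore
$$
bF'(b)=\int bv(x)e^{-bv(x)}\dd x\ge c\,d\,(2-8h)^{d-1}(2^{1/p}-1)h\ge c\,2^dh\ge chF(b).\qedhere
$$
\end{proof}

\section{High dimensions: proof of Theorem \ref{high}}\label{sechigh}

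Let $x_0,\dots,x_k$ be a geodesic in the A-graph, and put $L_i:=L(x_{i-1},x_i)$. No B-point lies in $L_i\cap L_j$ with $j<i$, since it would join $x_{j-1}$ to $x_i$. So each of the disjoint sets $L_i\setminus\bigcup_{j<i}L_j$ contains a B-point. By the Mecke formula, the expected number of such geodesics with $x_0\in B(0,1)$ is at most $a(aF(b))^k$. Hence there is no percolation if $aF(b)<1$. By symmetry, there is none if $bF(a)<1$. This proves the first assertion.

For the second, let $\eps:=e^{-c_0d}$, with $c_0$ to be chosen. By symmetry and monotonicity we may assume that $a\le b$ and $aF(b)=1+\eps\le2$. Then $a\le3$ by (\ref{Flow}).

Let $s_*\in(0,2)$ maximize $s^{d-1}\phi_b(s)$, and put $s_-:=0.99s_*$ and $s_+:=1.01s_*$. Note that $s_+^2-s_-^2\le0.16$. Given $x\in\R^d$, call an A-point $y$ a {\em child} of $x$ if $s_-\le\|y-x\|\le s_+$ and $\Q(L(x,y))>0$. Give each child a {\em witness}, chosen uniformly from the B-points in $L(x,y)$. The children and their witnesses form the {\em brood} of $x$.

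\begin{lemm}\label{lembrood}
There is an absolute constant $c_1>0$, not depending on the choice of $c_0$, such that for all large $d$ we have $s_-\ge1.3$ and the following hold.
\begin{enumerate}
\item[(i)] The mean number $\nu$ of children satisfies $0\le aF(b)-\nu\le Ce^{-c_1d}$.
\item[(ii)] The mean number of ordered pairs of distinct children is at most $10$.
\item[(iii)] The probability that two children are less than $1.01$ apart is at most $Ce^{-c_1d}$.
\item[(iv)] If $\|z-x\|\ge1.01$, the probability that $B(z,s_+)$ contains a child or $B(z,1)$ contains a witness is at most $Ce^{-c_1d}$. It is zero if $\|z-x\|>5$.
\end{enumerate}
\end{lemm}
\begin{proof}
Take $x=0$. The derivative of $\log\phi_b$ at $s_*$ is $-(d-1)/s_*$. By log-concavity,
$$
u^{d-1}\phi_b(us_*)\le\phi_b(s_*)(ue^{1-u})^{d-1},\qquad u>0.
$$
Also $F(b)\ge s_*^d\phi_b(s_*)$. So the probability density $\phi_b/F(b)$ gives mass at most $Ce^{-cd}$ to the points with norm outside $[s_-,s_+]$. This proves (i).

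The ratio $\phi_b/v$ is nondecreasing in the radius, so the norm is stochastically larger under $\phi_b/F(b)$ than under $v$. Under $v$ it tends to $\sqrt2$ in probability as $d\to\infty$. Hence $s_+\ge1.4$ and $s_-\ge1.3$ for large $d$.

For $L=L(0,y)$ and $L'=L(0,y')$, the covariance of the indicators of $\{\Q(L)>0\}$ and $\{\Q(L')>0\}$ is $e^{-bm(L\cup L')}(1-e^{-bm(L\cap L')})$. Since $bm(L)e^{-bm(L)}\le\phi_b(y)$, the intensity of ordered pairs $(y,y')$ of children is at most
\begin{equation}\label{pairs}
a^2\phi_b(y)\phi_b(y')+\frac{a^2\phi_b(y)}{m(L)}\int_L\one\{y'\in B(w,1)\}\dd w .
\end{equation}
The total mass of this is $(aF(b))^2+a^2F(b)\le10$, which proves (ii).

We next use the standard exponential bound on spherical caps. If $\xi$ is a rotation invariant random vector with $\|\xi\|\le2$, and $\|w\|\le5$, it gives
\begin{equation}\label{orth}
\P\bigl[\|\xi+w\|^2<\|\xi\|^2+\|w\|^2-0.01\bigr]\le e^{-cd}.
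\end{equation}
Restrict (\ref{pairs}) to $\|y\|,\|y'\|\ge s_-$ and $\|y-y'\|<1.01$. By (\ref{orth}), the first term then has mass at most $Ce^{-cd}$. In the second term, $\|w-y\|\ge s_--1\ge0.3$, and $y'-w$ is uniform in $B(0,1)$. Outside probability $Ce^{-cd}$ we have $\|y'-w\|^2\ge0.99$ and
$$
\|y'-y\|^2\ge0.99+0.09-0.01>1.01^2 .
$$
This proves (iii).

Finally, the intensity measures of the children and of the witnesses are rotation invariant and have mass at most $2$. For $1.01\le\|z\|\le5$, apply (\ref{orth}) with $w=-z$. Outside probability $Ce^{-cd}$, the squared distance to $z$ exceeds $s_-^2+1>s_+^2$ for each child, and exceeds $1$ for each witness. The case $\|z\|>5$ is immediate.
\end{proof}

Set $c_0:=c_1/10$. For large $d$ we then have $1+\eps/2\le\nu\le1+\eps$.

We explore the A-graph as follows. At each stage there is a finite set of {\em accepted} points, mutually at least $1.01$ apart, some of which have been {\em explored}. To explore an accepted point $x$, reveal $\Po$ in $B(x,s_+)$ and $\Q$ in $B(x,1)$. Form the brood of $x$, but in the parts of these balls where the relevant process was already revealed, use fresh independent Poisson points in place of the true ones. Given the past, this brood has the law described above.

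Call the brood {\em bad} if the event in (iii) occurs, or if the event in (iv) occurs for some accepted $z\ne x$. If the brood is not bad, its children and witnesses are true points. The children are then joined to $x$, and can be accepted without violating the separation condition. By Lemma \ref{lembrood},
\begin{equation}\label{bad}
\P[\mbox{bad}\mid\mbox{past}]\le Ce^{-c_1d}\times\#\{\mbox{accepted points in }B(x,5)\}.
\end{equation}

Consider first the branching random walk with independent broods. Its step law is the intensity measure of the children of $0$, divided by $\nu$. Let $\sigma^2$ be the variance of one coordinate of a step. The step law is rotation invariant, $1/d\le\sigma^2\le4/d$, and the fourth moment of a coordinate is at most $C\sigma^4$. For $w\in\Z^2$ put
$$
\Lambda_w:=\bigl(\sigma\sqrt k\,(w+[0,1)^2)\bigr)\times\R^{d-2}.
$$
By Lyapunov's central limit theorem there is an absolute $c_2>0$ such that, for $k$ larger than an absolute constant, a $k$-step walk started anywhere in $\Lambda_w$ ends in $\Lambda_{w'}$ with probability at least $c_2$, for each neighbour $w'$ of $w$.

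Take $k:=\lceil K/\eps\rceil$, where the absolute constant $K$ is so large that $c_2\nu^k\ge2$. Then also $\nu^k\le C$. Start the branching random walk from $n:=\lceil\eps^{-2}\rceil$ points of $\Lambda_w$. The number of points of generation $k$ in $\Lambda_{w'}$ has mean at least $2n$. By (ii), its variance is at most $n(1+10k)\nu^{2k}\le Cnk$. It is therefore less than $n$ with probability at most $C\eps$. The total size of generations $0,\dots,k$ has mean at most $C\eps^{-3}$, so it exceeds $\eps^{-4}$ with probability at most $C\eps$.

We now define a {\em test} at $w\in\Z^2$. It starts from $n$ accepted, unexplored points of $\Lambda_w$. We explore them, accept and explore their children, and continue until generation $k$ has been accepted. The test stops and fails, without accepting the current brood, if that brood is bad or would bring the number of points in the test above $\eps^{-4}$. The test {\em succeeds} if it is not stopped and each of the four neighbouring sets $\Lambda_{w'}$ contains at least $n$ points of generation $k$.

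Add $n$ deterministic A-points in $\Lambda_0$, mutually at least $1.01$ apart. Accept them and perform the test at $0$. For as long as possible, test an untested neighbour of a successful site, starting from $n$ of the points supplied by that site.

All points of the test at $w$ lie within distance $2k$ of $\Lambda_w$. So the accepted points within distance $5$ of them come from at most $Ck/\sigma^2\le Cd/\eps$ tests, each of which has at most $\eps^{-4}$ points. Until it stops, a test evolves as the branching random walk. By (\ref{bad}), its conditional probability of failure, given the earlier tests, is at most
$$
C\eps+Cd\,\eps^{-9}e^{-c_1d}\le Cd\,e^{-c_0d}.
$$
For large $d$, every conditional probability of success is thus at least a fixed number exceeding the critical probability of site percolation on $\Z^2$. By the standard comparison with site percolation \cite[Lemma 1]{GM}, infinitely many tests succeed with positive probability. In that case one of the $n$ added points lies in an infinite component. The graph is locally finite, so an infinite component remains when the added points are removed. This proves Theorem \ref{high}. \qed

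\medskip
If $d\ge d_0$ and $2^da>1+e^{-c_0d}$, then $(a,b)$ percolates for large $b$, and hence so does the one-type graph. We thereby recover the known bounds
\begin{equation}\label{Dc}
1\le D_c\le1+e^{-c_0d}\quad(d\ge d_0),\qquad\bar D:=\sup_{d\ge2}D_c<\infty .
\end{equation}

\section{Dense B-particles: proof of Theorem \ref{dense}}\label{secdense}

We interpolate twice: first from the A-graph to a graph with independent edges, and then to a one-type graph. In the lemmas of this section we assume that
\begin{equation}\label{stand}
1/2\le2^da\le2\bar D,\qquad h=h(b)\le h_0/d .
\end{equation}
The constant $h_0\le1$ will be chosen small, and the constants $c,C$ do not depend on it.

Put $\ell:=1/(20d)$. Call $\psi$ {\em admissible} if $\psi(s)=\P[\rho\ge s]$ for a random variable $\rho$ with values in $[2-\ell,2]$. For admissible $\psi$ and $t\in[0,1]$, let $G(a,b,t,\psi)$ be the graph on $\Po$ in which, given $\Po$ and $\Q$, each pair $\{x,y\}$ is joined independently with probability
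$$
t\,\one\{\Q(L(x,y))>0\}+(1-t)\psi(x-y).
$$
We realize this by giving each pair an independent uniform mark. When an A-point is inserted, the pairs containing it receive fresh marks. For $t=1$ we obtain the A-graph.

Let $\psi_b$ be the admissible function that equals $1$ on $[0,2-\ell]$ and $\phi_b$ elsewhere. Define $R=R(b)\in[2-\ell,2]$ by $R^d=\int\psi_b(x)\dd x$. By (\ref{vbd}) and the inequality $e^{-u}\le u^{-2}$,
\begin{equation}\label{short}
0\le R^d-F(b)=\int_{B(0,2-\ell)}e^{-bv(x)}\dd x\le2^d(80dh)^{d+1}\le C^dh_0^{d-1}h^2 .
\end{equation}

For $n\ge10$, let $Z_n$ be a maximal $1$-separated subset of the sphere of radius $n$ about $0$. Add $0$ and the points of $Z_n$ to the graph as {\em terminals}, joining each of them to all A-points within distance $2$. Let $E$ be the event that $0$ is connected to $Z_n$, and let $f=f_n:=\P[E]$. Every point with norm in $[n-1,n+1]$ is within distance $2$ of $Z_n$. So $E$ depends only on a bounded region, and the graph without terminals has an infinite component with positive probability if and only if $\inf_nf_n>0$. All our estimates are uniform in $n$.

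Let $\cS$ be the component of $0$, and $\cT$ the union of the components meeting $Z_n$. On $E^c$ the set $\cS$ is finite. Let $q_A(x)$ be the probability that $E$ fails, but occurs when an A-point is inserted at $x$. Define $q_B(x)$ likewise for a B-point. The Margulis--Russo formula gives, with $\psi$ held fixed,
$$
J:=a\frac{\partial f}{\partial a}+b\frac{\partial f}{\partial b}=a\int q_A(x)\dd x+b\int q_B(x)\dd x .
$$
Given the points, the probability of $E$ is a polynomial in finitely many edge probabilities, with partial derivatives bounded by $1$. This justifies the differentiations below.

Let $V_z$ be the event that $E$ fails and both $\cS$ and $\cT$ meet $B(z,11)$. Let $H_z$ be the event that $V_z$ occurs after all A-points in $B(z,2)$ are deleted. Then $H_z$ is independent of the A-points in $B(z,2)$ and the B-points in $B(z,1)$. Finally, let $N$ be the number of pairs $(x,y)\in\cS\times\cT$ with $\|x-y\|\le8$.

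\begin{lemm}\label{lemnear}
There is an absolute constant $M\ge1$ such that, for all $t$ and all admissible $\psi$, both $\int\P[H_z]\dd z$ and $\E[N;E^c]$ are at most $M^dJ$.
\end{lemm}
\begin{proof}
We first show that $\int\P[V_z]\dd z\le C^dJ$. Cover $B(z,11)$ by at most $C^d$ balls of radius $1/10$ with centres in $B(z,11)$. Fix two of them, $U$ and $U'$, and consider the event that $E$ fails, $\cS$ meets $U$ and $\cT$ meets $U'$.

Choose balls $U=U_1,\dots,U_k=U'$ of radius $1/10$ in $B(z,12)$, with $k\le C$ and consecutive centres at most $1/10$ apart. Go through the $2k$ pairs consisting of a ball $U_i$ and a type. At each step, insert a uniform point of that type in $U_i$ if there is none already. Afterwards all vertices in $\bigcup_iU_i$ are connected. On the event considered, some insertion therefore causes $E$ to occur.

If the law of the configuration has density at most $K$ before a step, relative to the original law, then after the step it has density at most $K(1+10^d/\min(a,b))$. By (\ref{stand}), all these densities are at most $C^d$. The probability that a given step causes $E$ is thus at most $C^d\int_{U_i}(q_A+q_B)$. Summing over the steps and over $U,U'$ gives
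$$
\P[V_z]\le C^d\int_{B(z,12)}(q_A(x)+q_B(x))\dd x .
$$
Integration over $z$ proves the claim.

On the event that $B(z,2)$ contains no A-point, $H_z$ and $V_z$ coincide. So $\P[H_z]\le e^{2^da}\P[V_z]\le C\P[V_z]$, which gives the first bound.

Suppose that $E$ fails and $(x,y)$ is counted by $N$. Delete those of $x,y$ that are not terminals. Then $E$ still fails, $\cS$ still meets $B(x,2)$, and $\cT$ still meets $B(y,2)$. So $V_z$ then holds for all $z\in B(x,1)$. Let $m'$ be the sum of $am$ and the counting measure of the terminals. By the Mecke formula,
$$
\E[N;E^c]\le\int m'(B(z,9))^2\,\P[V_z]\dd z\le C^dJ.\qedhere
$$
\end{proof}

Insert A-points at $x$ and $y$. Let $\chi_{xy}$ be the indicator that $E$ occurs if the edge $xy$ is declared present, and fails if it is declared absent. The next lemma shows that the dependence between edges of the A-graph has little effect.

\begin{lemm}\label{lemfirst}
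If $h_0$ is small enough and $\psi=\psi_b$, then $|\partial f/\partial t|\le h^2J$.
\end{lemm}
\begin{proof}
Write $L=L(x,y)$. By Russo's formula and the Mecke formula,
$$
\frac{\partial f}{\partial t}=\frac{a^2}2\iint_{\|x-y\|\le2}I(x,y)\dd x\dd y,\qquad
I(x,y):=\E\bigl[\chi_{xy}\bigl(\one\{\Q(L)>0\}-\psi_b(x-y)\bigr)\bigr].
$$
If $\chi_{xy}=1$ and $x,y\in B(z,2)$, then $H_z$ occurs. Indeed, deleting the A-points in $B(z,2)$ destroys $E$. On a path from $0$ to $Z_n$ through $xy$, the vertex before the first deleted one and the vertex after the last deleted one both lie in $B(z,4)$.

If $\|x-y\|\le2-\ell$, then $|I(x,y)|\le\P[H_x]e^{-bv(x-y)}$, since $L\subset B(x,1)$. By (\ref{short}) and Lemma \ref{lemnear}, these pairs contribute at most $C^dh_0^{d-1}h^2J$.

Now let $\|x-y\|>2-\ell$. Then $L$ has diameter at most $2\sqrt\ell\le1$. Let $\chi^0$ be the value of $\chi_{xy}$ when the B-points in $L$ are removed. It is independent of $\Q\cap L$, and equals $\chi_{xy}$ when $\Q(L)=0$. Hence
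$$
I(x,y)=e^{-bm(L)}\,\E[\chi_{xy}-\chi^0].
$$
Suppose that $\chi_{xy}\ne\chi^0$. Then there is a pair $\{x',y'\}\ne\{x,y\}$ in $\Po\cup\{x,y\}$ whose lens $L'$ contains a B-point $z\in L$ and no B-point outside $L$. The points $x,y,x',y'$ all lie in $B(z,1)$. Also $H_z$ occurs, because one of $\chi_{xy},\chi^0$ equals $1$ and $H_z$ does not depend on the B-points in $L\subset B(z,1)$.

Apply the Mecke formula to $z$, retaining only the condition that $(L'\cap B(z,1))\setminus L$ contains no B-point. By the independence property of $H_z$,
$$
|I(x,y)|\le b\int_L\P[H_z]\;\E\sum_{\{x',y'\}}\exp\bigl(-bm\bigl(L\cup(L'\cap B(z,1))\bigr)\bigr)\dd z,
$$
where the sum is over pairs other than $\{x,y\}$ in $(\Po\cup\{x,y\})\cap B(z,1)$.

The set $L'$ is convex, contains $z$ and has diameter at most $2$. So $m(L'\cap B(z,1))\ge2^{-d}m(L')$. With $\beta:=2^{-d-1}b$, each summand is therefore at most $e^{-\beta v(x-y)}e^{-\beta v(x'-y')}$. By the second bound of Lemma \ref{lemint},
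$$
\E\sum_{\{x',y'\}}e^{-\beta v(x'-y')}\le(2a+a^2)C^d/\beta\le C^d/b .
$$
Thus $|I(x,y)|\le C^de^{-\beta v(x-y)}\int_L\P[H_z]\dd z$. By Fubini's theorem and Lemmas \ref{lemint} and \ref{lemnear}, these pairs contribute at most
$$
C^d\int v(w)e^{-\beta v(w)}\dd w\int\P[H_z]\dd z\le C^dh^{p+1}J\le C^dh_0^{(d-1)/2}h^2J .
$$
Since $(d-1)/2\ge d/4$, a single choice of $h_0$ makes the total at most $h^2J$ for all $d\ge2$.
\end{proof}

In the second interpolation we cannot afford a factor $C^d$. We avoid it by the following deterministic lemma. If $S=\bigcup_iB(x_i,\rho_i)$ is a specified union of balls, write $S_u:=\bigcup_iB(x_i,\rho_i+u)$. The constant $M$ is that of Lemma \ref{lemnear}.

\begin{lemm}\label{lemkn}
Let $S=\bigcup_iB(x_i,\rho_i)$ be a finite union and $T=\bigcup_jB(y_j,\rho'_j)$ a locally finite union, both nonempty, with all radii in $[7/4,2]$. Suppose that at most $N$ pairs $(i,j)$ satisfy $\|x_i-y_j\|\le5$. Put $g(u):=m(S_u\cap T_u)+M^{-d}N$. Then
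$$
g(u')\le e^{Cd(u'-u)}g(u),\qquad-1/2\le u\le u'\le1/2 .
$$
\end{lemm}
\begin{proof}
Define $\eta$ by $9\sqrt\eta=M^{-2}/3$. Put $X:=S_{-1}$ and $Y:=T_{-1}$. For $z\in\R^d$, let $z_X$ and $z_Y$ be measurably chosen nearest points to $z$ in $X$ and $Y$. Write $W_s:=S_{s-1}\cap T_{s-1}$ for the set of points within distance $s$ of both $X$ and $Y$.

Let $1/2\le s-\eps<s\le3/2$, with $\kappa:=\eps/\eta<1/d$, and define
$$
\Phi(z):=(1-\kappa)z+\kappa(z_X+z_Y)/2 .
$$
The definition of nearest points gives $(z-w)\cdot(z_X-w_X)\ge0$ for all $z,w$, and likewise for $Y$. Hence $\|\Phi(z)-\Phi(w)\|\ge(1-\kappa)\|z-w\|$. So the image under $\Phi$ of a set $U$ has outer measure at least $(1-\kappa)^dm(U)$. Also
$$
\|\Phi(z)-z_X\|\le(1-\kappa)\|z-z_X\|+\kappa\|z_X-z_Y\|/2,
$$
and likewise for $z_Y$. It follows that $\Phi$ maps $W_s\setminus\Xi$ into $W_{s-\eps}$, where
$$
\Xi:=\{z\in W_s\setminus W_{s-\eps}:\|z_X-z_Y\|>2s-2\eta\}.
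$$
Consequently
\begin{equation}\label{kn1}
m(W_s)-m(W_{s-\eps})\le d\kappa\,m(W_s)+m(\Xi).
\end{equation}

Let $z\in\Xi$. Both $\|z-z_X\|$ and $\|z-z_Y\|$ lie in $(s-2\eta,s]$. Let $e_X,e_Y$ be the unit vectors from $z$ towards $z_X,z_Y$. Then $\|e_X-e_Y\|\ge2-6\eta/s\ge2-12\eta$, so $\|e_X+e_Y\|\le7\sqrt\eta$. The points $z_X$ and $z_Y$ lie on balls with centres $x_i=z+\alpha e_X$ and $y_j=z+\alpha'e_Y$, where $\alpha,\alpha'\in[1,5/2]$. In particular $0<\|x_i-y_j\|\le5$. The identity
$$
\frac{\alpha'x_i+\alpha y_j}{\alpha+\alpha'}-z=\frac{\alpha\alpha'}{\alpha+\alpha'}(e_X+e_Y)
$$
shows that $z$ lies in the cylinder of radius $9\sqrt\eta$ about the line through $x_i$ and $y_j$.

Since $z\notin W_{s-\eps}$, it also lies in one of two spherical shells of thickness $\eps$. These have centres $x_i$ and $y_j$, outer radii $\rho_i+s-1$ and $\rho_j'+s-1$, and inner radii at least $1$. A line in the cylinder parallel to its axis meets each shell in length at most $3\eps$. Summing over $(i,j)$,
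$$
m(\Xi)\le6\eps\,\frac{\pi_{d-1}}{\pi_d}\,(9\sqrt\eta)^{d-1}N\le d\eps M^{-d}N .
$$
Together with (\ref{kn1}), this gives $g(u-\eps)\ge(1-d\eps/\eta)g(u)$ for $u=s-1$. Iterating and letting $\eps\downarrow0$ proves the lemma with $C=1/\eta$.
\end{proof}

Now take $t=0$, so that the B-points play no role and $J=a\,\partial f/\partial a$. Let $\theta$ be an independent uniform unit vector, and put
$$
\Pi(s):=\int\E[\chi_{x,x+s\theta}]\dd x .
$$

\begin{lemm}\label{lemlip}
If $t=0$ and $\psi$ is admissible, then
$$
|\Pi(s)-\Pi(s')|\le Cd\,|s-s'|\,J/a,\qquad s,s'\in[2-\ell,2].
$$
\end{lemm}
\begin{proof}
Let $S^\circ$ and $T^\circ$ be the sets of points within distance $2-\ell$ of $\cS$ and of $\cT$. Put $W(w):=\E[m((S^\circ+w)\cap T^\circ);E^c]$. An A-point inserted in $S^\circ\cap T^\circ$ causes $E$, so $W(0)\le J/a$.

Suppose that $E$ fails, $x\in S^\circ$, $y\in T^\circ$ and $\|x-y\|\le2-\ell$. Inserting both $x$ and $y$ causes $E$. Either one of them causes $E$ on its own, or they become adjacent pivotal A-points, where {\em pivotal} means that deleting the point destroys $E$. All pivotal points lie on a shortest path from $0$ to $Z_n$, so each has at most two pivotal neighbours. The mean number of pivotal A-points is $J$. By the Mecke formula and (\ref{stand}),
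$$
\int_{B(0,2-\ell)}W(w)\dd w\le2^{d+1}J/a+2J/a^2\le C2^dJ/a .
$$
The shell $2-2\ell\le\|w\|\le2-\ell$ has measure at least $c2^d$. So there is $s_0\in[2-2\ell,2-\ell]$ with
\begin{equation}\label{Wbd}
W(0)+\E W(s_0\theta)\le CJ/a .
\end{equation}

Give each A-point $z$ two independent radii $\rho_z,\rho_z'$, each with tail function $\psi$. For a terminal, let both radii be $2$. We may realize the edges to inserted points $x$ and $y$ by joining $z$ to $x$ when $\|z-x\|\le\rho_z$, and to $y$ when $\|z-y\|\le\rho'_z$. Let $S,T$ be the unions of the balls $B(z,\rho_z)$ over $\cS,\cT$. Let $S',T'$ be the corresponding unions with radii $\rho'_z$.

Let $\chi^+_{xy}$ be the indicator that $E$ fails, $x\in S\setminus T$, $y\in T'\setminus S'$, and no component outside $\cS\cup\cT$ is adjacent to both $x$ and $y$. Here $E$ and the components refer to the graph before insertion. This is one of the two symmetric ways in which $\chi_{xy}$ can equal $1$, so $\Pi(s)=2\int\E[\chi^+_{x,x+s\theta}]\dd x$.

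Put $\eps:=|s-s'|\le\ell$, $y:=x+s\theta$ and $y':=x+s'\theta$, and use the same radii for $y$ and $y'$. If $\chi^+_{xy}\ne\chi^+_{xy'}$, then
\begin{equation}\label{base}
E\mbox{ fails}\quad\mbox{and}\quad y\in(S+s\theta)\cap T'_\eps,
\end{equation}
and at least one of the following holds:
\begin{enumerate}
\item[(a)] $y\notin T'_{-\eps}$;
\item[(b)] $y\in S'_\eps\setminus S'_{-\eps}$;
\item[(c)] some A-point $z\notin\cS\cup\cT$ satisfies $\bigl|\|z-y\|-\rho'_z\bigr|\le\eps$.
\end{enumerate}
On $E^c$, let $g_1$ and $g_2$ be the functions of Lemma \ref{lemkn} for the pairs $(S+s\theta,T')$ and $(S',T')$, with $N$ as in Lemma \ref{lemnear}. The set of $y$ satisfying (\ref{base}) and (a) has measure at most $g_1(\eps)-g_1(-\eps)$. The set satisfying (\ref{base}) and (b) has measure at most $g_2(\eps)-g_2(-\eps)$.

Deleting a point $z$ as in (c) does not affect (\ref{base}). By the Mecke formula, the probability of (\ref{base}) and (c) is therefore at most $2\eps ad(2+\ell)^{d-1}\le Cd\eps$ times the probability of (\ref{base}). So case (c) contributes at most $Cd\eps\,\E[g_1(\eps);E^c]$.

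Since $d\eps\le d\ell=1/20$, Lemma \ref{lemkn} now gives
$$
|\Pi(s)-\Pi(s')|\le Cd\eps\,\E[g_1(-3\ell)+g_2(-3\ell);E^c].
$$
We have $(S+s\theta)_{-3\ell}\subset S^\circ+s_0\theta$, $S'_{-3\ell}\subset S^\circ$ and $T'_{-3\ell}\subset T^\circ$. By (\ref{Wbd}) and Lemma \ref{lemnear}, the last expectation is at most $CJ/a+2J\le CJ/a$.
\end{proof}

\begin{lemm}\label{lemsecond}
Let $t=0$ and $\psi=t'\psi_b+(1-t')\one_{[0,R]}$, where $t'\in[0,1]$. Then $|\partial f/\partial t'|\le C_1h^2J$ for an absolute constant $C_1$.
\end{lemm}
\begin{proof}
Let $\rho$ have tail function $\psi_b$, so that $\E\rho^d=R^d$. The function $\psi_b-\one_{[0,R]}$ is supported in $[2-\ell,2]$ and has integral zero over $\R^d$. Hence
$$
\frac{\partial f}{\partial t'}=\frac{a^2}2\int(\psi_b-\one_{[0,R]})(x)\,\bigl(\Pi(\|x\|)-\Pi(R)\bigr)\dd x .
$$
By Lemma \ref{lemlip} and (\ref{stand}),
$$
\Bigl|\frac{\partial f}{\partial t'}\Bigr|\le Cd^2J\int_{2-\ell}^2|\psi_b(s)-\one_{[0,R]}(s)|\,|s-R|\dd s\le Cd^2J\,\E(\rho-R)^2 .
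$$
On $[2-\ell,2]$ the derivative of $s^d$ varies by a factor of at most $2$. Since $R^d=\E\rho^d$, it follows that $\E(\rho-R)^2\le4\Var\rho$. It remains to show that $\Var\rho\le Ch^2/d^2$.

Put $\xi(\tau):=v(2-\tau)^{1/p}$. By (\ref{slice}) and (\ref{vbd}), $\xi'(\tau)\ge\gamma^{1/p}(1-\tau/4)^{p-1}\ge c$ for $0<\tau\le\ell$. If $\zeta$ is a standard exponential variable, then $\rho$ has the law of
$$
2-\xi^{-1}\bigl(\min\{h\zeta^{1/p},\xi(\ell)\}\bigr),
$$
which is a $C$-Lipschitz function of $h\zeta^{1/p}$. Since $|\zeta^{1/p}-1|\le p^{-1}|\log\zeta|\max(1,\zeta)$, we obtain $\Var\rho\le Ch^2/p^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
It suffices to treat $h\le h_0/(2d)$, with $h_0$ small. By monotonicity in $a$, we may assume that $aF(b)/D_c\in[0.9,1.1]$. By (\ref{short}), $F(b)\ge0.9\cdot2^d$. The paths in parameter space used below change $a$ and $b$ by factors of at most $e^{Ch^2}$, so (\ref{stand}) holds along them.

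Put $a_t:=ae^{\pm2h^2(1-t)}$ and $b_t:=be^{\pm2h^2(1-t)}$, and note that $h(b_t)^2\le2h^2$. Consider $f_n$ for the graph $G(a_t,b_t,t,\psi_{b_t})$. By Lemma \ref{lemfirst}, and because $\psi_b$ is nondecreasing in $b$, it is nonincreasing in $t$ for the upper sign and nondecreasing for the lower sign. At $t=1$ the graph is the A-graph with parameters $(a,b)$.

At $t=0$, continue with the interpolation of Lemma \ref{lemsecond} for $b_0$, using the intensity $a_0e^{\pm2C_1h^2(1-t')}$. By that lemma, $f_n$ has the same monotonicity in $t'$. At $t'=0$ we reach the one-type graph with range $R(b_0)$ and mean degree
$$
D_\pm:=ae^{\pm2(1+C_1)h^2}R(be^{\pm2h^2})^d .
$$
For every $n$, the value of $f_n$ for the A-graph thus lies between its values for these two one-type graphs. So $(a,b)$ percolates if $D_->D_c$, and does not percolate if $D_+<D_c$. Finally, (\ref{short}) and the upper bound in Lemma \ref{lemel} give $|\log(D_\pm/(aF(b)))|\le Ch^2$.
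\end{proof}

\section{The critical curve: proof of Theorem \ref{main}}\label{seccurve}

Write $b_c:=\pi_d\mu_c$ and $b_*:=\pi_d\mu_*=\max(b_1,b_2)$, where $b_1:=F^{-1}(D_c/a)$ and $b_2:=D_c/F(a)$. Put $\Delta:=\la/\la_c-1$ and $\cE:=|\log(b_c/b_*)|$. Let $h_1>0$ be a sufficiently small absolute constant.

{\em Step 1: $\la$ near $\la_c$.} Put $h:=h(b_1)$ and suppose that $h\le h_1/d$. Then $b_1\ge1/h_1$, and (\ref{Flow}) gives $a=D_c/F(b_1)\le2\bar D\le b_1$. So $D(a,b_1)=D_c$ and $b_*=b_1$.

Let $b=b_1e^{\pm Kh}$, where $Kh\le1/2$. Between $b$ and $b_1$ the function $h(\cdot)$ stays in $[h/2,2h]$. Lemma \ref{lemel} therefore gives
$$
\pm\log(aF(b)/D_c)\ge cKh^2 .
$$
Choose $K$ so that $cK>4C_0$, and then take $h_1$ small. By Theorem \ref{dense}, $b_c$ lies between these two values of $b$. Thus
\begin{equation}\label{step1}
\cE\le Ch(b_1)\qquad\mbox{whenever }h(b_1)\le h_1/d .
\end{equation}
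For every $\la>\la_c$, Lemma \ref{lemel} also gives
$$
\Delta\ge\log\frac{2^d}{F(b_1)}\ge c\int_{b_1}^\infty\min\{h(b),1/d\}\,\frac{\mathrm{d}b}b\ge cd\min\{h(b_1),1/d\}.
$$
So there is an absolute $\Delta_0>0$ such that $\Delta\le\Delta_0$ implies $h(b_1)\le C\Delta/d\le h_1/d$, and hence $\cE\le C\Delta/d$.

{\em Step 2: large $\la$.} Suppose that $h(a)\le h_1/d$. As before, $b_2\le2\bar D\le a$, so $b_*=b_2$. Apply Theorem \ref{dense} with the types exchanged. Since $a\ge2^{-d}\la/\la_c$, it gives
$$
\cE\le C_0h(a)^2\le16C_0(\la_c/\la)^{4/(d+1)} .
$$

{\em Step 3: all $\la$.} We show that $\cE\le Ce^{-cd}$. First let $d$ be large, and put $\eps:=e^{-c_0d}$. If $h(b_1)\le\sqrt\eps$, then (\ref{step1}) applies.

Otherwise $h(b_*)\ge\sqrt\eps$, because (\ref{Flow}) and $a\ge2^{-d}$ give $b_2\le C2^d$ and so $h(b_2)\ge c$. By Lemma \ref{lemel}, the function $u\mapsto\log D(a,e^u)$ then increases at rate at least $c\sqrt\eps$ for $u\le\log b_*+1$. By Theorem \ref{high} and (\ref{Dc}), there is percolation if $D(a,b)>D_ce^\eps$, and none if $D(a,b)<D_ce^{-\eps}$. Hence $\cE\le C\sqrt\eps$.

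In each of the finitely many remaining dimensions, Steps 1 and 2 bound $\cE$ for $\la$ outside a compact subinterval of $(\la_c,\infty)$. Since $b_c$ and $b_*$ are nonincreasing in $\la$, it is bounded on that interval too.

To finish, note that $e^{-cd}\le C\Delta/d$ when $\Delta>\Delta_0$, and that $e^{-cd}\le Ch(a)^2$ when $h(a)>h_1/d$. So all three bounds hold for all $\la>\la_c$. \qed

\begin{proof}[Proof of Corollary \ref{cornear}]
In this proof $d$ is fixed, and the $O(\cdot)$ terms may depend on it. With $u:=(v(2-\tau)/\gamma)^{1/p}$, equation (\ref{slice}) gives $\tau=u+\frac{d-1}{4(d+3)}u^2+O(u^3)$. Hence
$$
(1-\tau/2)^d=1-\frac d2u+\frac{d(d-1)(d+2)}{8(d+3)}u^2+O(u^3).
$$
We have $2^{-d}F(b)=\E(1-\tau/2)^d$, where $bv(2-\tau)=\min(\zeta,b)$ and $\zeta$ is standard exponential. Put $y:=\frac d2\Gamma(1+1/p)(\gamma b)^{-1/p}$. Using $\E\zeta^{j/p}=\Gamma(1+j/p)$, we find that as $b\to\infty$,
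$$
2^{-d}F(b)=1-y+(1-\kappa_d/p)y^2+O(y^3).
$$
For small $\Delta$ we have $b_*=b_1$, so the left side equals $1/(1+\Delta)$ at $b=b_*$. Therefore $y=\Delta-(\kappa_d/p)\Delta^2+O(\Delta^3)$, that is,
$$
b_*/\pi_d=K_d\Delta^{-p}\bigl(1+\kappa_d\Delta+O(\Delta^2)\bigr).
$$
The result follows from the bound $\cE\le C\Delta/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corhigh}]
By (\ref{slice}), $v(s)^{1/d}\to\sqrt{1-s^2/4}$. The convergence is uniform on $[0,2]$, by monotonicity. Also $\phi_b$ is within a factor $2$ of $\min(1,bv)$. So if $b^{1/d}\to\beta\in(0,\infty)$, then
$$
F(b)^{1/d}\to\Psi(\beta):=\max_{0\le s\le2}s\min\bigl\{1,\beta\sqrt{1-s^2/4}\bigr\}=
\begin{cases}\beta&\mbox{if }\beta\le\sqrt2,\\ 2\sqrt{1-\beta^{-2}}&\mbox{if }\beta\ge\sqrt2.\end{cases}
$$
The function $\Psi$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,2)$. By (\ref{mustar}) and (\ref{Dc}),
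$$
b_*^{1/d}\to\max\{\Psi^{-1}(1/\alpha),\,1/\Psi(\alpha)\},
$$
which is the stated limit. Theorem \ref{main} gives $b_c/b_*\to1$.

Finally, $F(b)/b$ is the mean of $(1-e^{-bv})/(bv)$ under the density $v$, and under this density the norm tends to $\sqrt2$ in probability. If $b^{1/d}\to\beta<\sqrt2$, then $bv\to0$ in probability, so $F(b)/b\to1$. For $1/\sqrt2<\alpha<\sqrt2$ this applies to both $a$ and $b_*$. Hence $ab_c\sim ab_*\sim D(a,b_*)=D_c\to1$.
\end{proof}

\end{document}
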